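\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\tikzset{dot/.style={circle,fill,inner sep=1.4pt},
         port/.style={circle,draw,fill=white,inner sep=1.4pt}}

\title{A Short Proof that Planar $k$-$L(2,1)$-Labelling is NP-Complete for $k\geq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $L(2,1)$-labelling of span $k$ gives each vertex of a graph a label from $\{0,\dots,k\}$, so that labels differ by at least two across an edge and are distinct at distance two. Eggemann, Havet and Noble proved that, for every fixed $k\ge 4$, it is NP-complete to decide whether a planar graph has such a labelling. We give a short proof of their theorem which treats all values of $k$ alike and assumes only the NP-completeness of Not-All-Equal 3SAT. It passes through Perfect Matching Cut in planar cubic multigraphs, for which we also give a short hardness proof.
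\end{abstract}

\section{Introduction}

In frequency assignment, nearby transmitters must be given different frequencies, and very close ones must be given frequencies that are well separated. A standard model for this is an \emph{$L(2,1)$-labelling of span $k$} of a graph, that is, a map $L$ from its vertices to $\{0,\dots,k\}$ such that
\begin{itemize}
\item[(L1)] the labels of adjacent vertices differ by at least two, and
\item[(L2)] the neighbours of any one vertex have distinct labels.
\end{itemize}
Given (L1), condition (L2) is the usual requirement that vertices at distance two have distinct labels. See~\cite{calamoneri} for a survey.

Griggs and Yeh~\cite{GY} showed that minimising the span is NP-hard, and Fiala, Kloks and Kratochv\'{\i}l~\cite{FKK} that the decision problem is NP-complete for each fixed span $k\ge4$. Our subject is its restriction to planar graphs.

\begin{problem}[\textsc{Planar $k$-$L(2,1)$-Labelling}, for a fixed $k\ge4$]\label{pro:main}
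\mbox{ }\\
Instance: A planar graph $K$.\\
Question: Does $K$ admit an $L(2,1)$-labelling of span $k$?
\end{problem}

Bodlaender \textit{et al.}~\cite{BKTL} proved this problem NP-complete for even $k\ge 8$. For $k=4$, Janczewski, Kosowski and Ma{\l}afiejski~\cite{JKM} proved it NP-complete on subcubic bipartite planar graphs, and Ono~\cite{Ono} has recently done so on subcubic grid graphs. The result for all $k\ge4$ is due to Eggemann, Havet and Noble~\cite{EHN}. They reduce Not-All-Equal 3SAT to Planar Cubic Two-Colourable Perfect Matching (see also~\cite{DKP}), reduce that to a problem on coloured orientations, and finish with edge gadgets which are designed and analysed separately for $k=4$, $k=5$ and $k\ge6$.

We prove the same theorem in two steps. In Section~\ref{sec:prelim} we reduce Not-All-Equal 3SAT to Perfect Matching Cut in planar cubic multigraphs, using a four-cycle for each crossing, a graph on ten vertices for each clause, and no variable gadget. In Sections~\ref{sec:gadget} and~\ref{sec:main} we subdivide every edge twice and attach a small graph to every original vertex. A subdivided edge has unwanted labellings when $k\geq5$, and the edge gadgets of~\cite{EHN} are there to forbid them. We show by counting that they cannot occur in a labelling of the whole graph. This removes the edge gadgets, the orientation problem and the division into cases.

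Several ingredients come from earlier work. The twice subdivided edge is the gadget of~\cite{FKK} for $k=4$. Pairs of vertices of degree $k-1$ with many common neighbours are used in~\cite{EHN}, as is a counting argument of a similar kind, applied there to orientations. Perfect Matching Cut was introduced by Heggernes and Telle~\cite{HT}. Le and Telle~\cite{LT} reduced Not-All-Equal 3SAT to it, and Bonnet, Chakraborty and Duron~\cite{BCD} proved it NP-hard on 3-connected cubic bipartite planar graphs. Their result is stronger than our Theorem~\ref{th:pmc}, but it needs a clause gadget on 112 vertices, and our proof does not rely on it. Both~\cite{EHN} and~\cite{BCD} build crossings from four-cycles, doubling the wires so that the resulting changes of colour cancel. We keep track of these changes by parity instead, in a layout borrowed from the plat closure of a braid.

\section{Preliminary results}\label{sec:prelim}

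We reduce from the following problem, proved NP-complete by Schaefer~\cite{schaefer}.

\begin{definition}[\textsc{Not-All-Equal 3SAT}]
\mbox{ }\\
Instance: Boolean variables $x_1,\dots,x_n$ and clauses, each a triple of literals.\\
Question: Is there a truth assignment under which no clause has three literals of equal value?
\end{definition}

We may assume that each clause involves three different variables. Indeed, a clause containing complementary literals can be dropped, a clause $(\ell,\ell,\ell)$ makes the answer negative, and a clause $(\ell,\ell,\ell')$ can be replaced by $(\ell,\ell',z)$ and $(\ell,\ell',\bar z)$ for a new variable $z$. We also assume that every variable occurs in some clause.

Multigraphs may have parallel edges and loops, and a loop contributes two to the degree. When the vertices are coloured $0$ and $1$, an edge is \emph{monochromatic} if its ends have the same colour and \emph{dichromatic} otherwise. The colouring is a \emph{cut colouring} if every vertex is incident with exactly one dichromatic edge. In other words, the cut between the colour classes is a perfect matching.

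\begin{problem}[\textsc{Planar Cubic Perfect Matching Cut}]\label{pro:pmc}
\mbox{ }\\
Instance: A planar cubic multigraph $G$.\\
Question: Does $G$ have a cut colouring?
\end{problem}

We use the two gadgets of Fig.~\ref{fig:gadgets}. The \emph{crossing gadget} $X$ is a four-cycle. The \emph{clause gadget} $Y$ consists of the nine-cycle $u_1a_2b_1u_2a_3b_2u_3a_1b_3$ and a vertex $w$ joined to $u_1,u_2,u_3$. The vertices of degree two in a gadget are its \emph{ports}. They lie on the outer face, and two ports are \emph{opposite} if they are diametrically opposed in the cyclic order of the ports. Thus in $Y$ the port $a_i$ is opposite $b_i$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\draw (45:0.9)--(135:0.9)--(225:0.9)--(315:0.9)--cycle;
\foreach \t in {45,135,225,315}{
  \draw[dashed] (\t:0.9)--(\t:1.7);
  \node[port] at (\t:0.9) {};}
\end{scope}
\begin{scope}[xshift=5.5cm]
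\draw (0,0) circle (1.2);
\node[dot,label=below:$w$] at (0,0) {};
\foreach \t/\nm in {90/1,210/2,330/3}{
  \draw (0,0)--(\t:1.2);
  \node[dot] at (\t:1.2) {};
  \node at (\t:1.52) {$u_{\nm}$};}
\foreach \t/\nm in {130/{a_2},170/{b_1},250/{a_3},290/{b_2},10/{a_1},50/{b_3}}{
  \draw[dashed] (\t:1.2)--(\t:1.9);
  \node[port] at (\t:1.2) {};
  \node at (\t:0.88) {$\nm$};}
\end{scope}
\end{tikzpicture}
\caption{The gadgets $X$ and $Y$. Ports are white. The dashed lines show where wires will be attached and are not part of the gadgets.}\label{fig:gadgets}
\end{figure}

\begin{lemma}\label{le:gadgets}
\mbox{ }
\begin{enumerate}
\item A colouring of $X$ is a cut colouring if and only if opposite ports have different colours.
\item A colouring of the ports of $Y$ extends to a cut colouring of $Y$ if and only if opposite ports have the same colour and the ports do not all have the same colour.
\end{enumerate}
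\end{lemma}

\begin{proof}
A port is incident with exactly one dichromatic edge if and only if its two neighbours have different colours. This proves the first part.

In $Y$, with indices taken modulo three, the neighbours of $a_{i+1}$ are $u_i$ and $b_i$, and those of $b_{i-1}$ are $u_i$ and $a_i$. So the conditions at the six ports say that, for each $i$, the ports $a_i$ and $b_i$ have a common colour $\gamma_i$ and $u_i$ has colour $1-\gamma_i$. Suppose that this holds, and let $\gamma_0$ be the colour of $w$. The neighbours of $u_i$ have colours $\gamma_0,\gamma_{i-1},\gamma_{i+1}$ (where $i\pm1$ is taken in $\{1,2,3\}$), so the condition at $u_i$ is that exactly one of these equals $\gamma_i$. The condition at $w$ is that exactly one of $\gamma_1,\gamma_2,\gamma_3$ equals $\gamma_0$. All four conditions say the same thing, namely that exactly two of $\gamma_0,\gamma_1,\gamma_2,\gamma_3$ are $0$. A suitable $\gamma_0$ exists if and only if $\gamma_1,\gamma_2,\gamma_3$ are not all equal.
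\end{proof}

\begin{theorem}\label{th:pmc}
Problem~\ref{pro:pmc} is NP-complete.
\end{theorem}

\begin{proof}
The problem is clearly in NP. Given an instance of Not-All-Equal 3SAT, take $2n$ horizontal \emph{tracks}, numbered $1,\dots,2n$ from the top. For each literal we draw a \emph{strand} running from left to right, with $x_i$ starting on track $2i-1$ and $\bar x_i$ on track $2i$. Strands change track in two ways, see Fig.~\ref{fig:strands}. At a \emph{double point}, the strands on two consecutive tracks cross and exchange tracks. At a \emph{triple point}, the strands on tracks $1,2,3$ cross at a common point and reverse their order.

For each clause $(\ell_1,\ell_2,\ell_3)$ in turn, use double points to bring the strands $\ell_1,\bar\ell_2,\ell_3$ to tracks $1,2,3$ respectively, and then make a triple point. (Note that the middle literal is negated.) After the last clause, use double points to return every strand to its original track. Finally, join the strands $x_i$ and $\bar x_i$ by a \emph{cap} at each end. This takes $O(n)$ double points for each clause and $O(n^2)$ more at the end.

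\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=-0.5cm]
\draw (0,1)--(2,1)--(3,3)--(4,3)--(6,1)--(7,1);
\draw (0,2)--(2,4)--(5,4)--(7,2);
\draw (0,3)--(1,2)--(3,2)--(4,1)--(5,1)--(7,3);
\draw (0,4)--(1,5)--(6,5)--(7,4);
\draw (0,5)--(2,3)--(3,1)--(7,5);
\draw (0,6)--(7,6);
\foreach \p/\q in {1/2,3/4,5/6}{
  \draw (0,\p) .. controls (-0.35,\p) and (-0.35,\q) .. (0,\q);
  \draw (7,\p) .. controls (7.35,\p) and (7.35,\q) .. (7,\q);}
\foreach \p/\q in {0.5/2.5,0.5/4.5,1.5/3.5,3.5/1.5,4.5/2.5,5.5/1.5,5.5/3.5,6.5/2.5,6.5/4.5}
  \node[dot] at (\p,\q) {};
\node[circle,draw,fill=white,inner sep=1pt] at (2.5,2) {\scriptsize $Y$};
\foreach \p/\nm in {1/{x_1},2/{\bar x_1},3/{x_2},4/{\bar x_2},5/{x_3},6/{\bar x_3}}
  \node at (-0.65,\p) {$\nm$};
\end{tikzpicture}
\caption{The drawing for the single clause $(x_1,\bar x_2,x_3)$. Each dot is a double point and becomes a copy of $X$.}\label{fig:strands}
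\end{figure}

The double and triple points cut the resulting closed curves into arcs, which we call \emph{wires}. Replace each double point by a copy of $X$ and each triple point by a copy of $Y$, attaching the wires to the ports in cyclic order. Each strand then enters and leaves a gadget at opposite ports. Subdivide each wire with a vertex $s$, and join $s$ to a new vertex $t$ carrying a loop. The result is a planar cubic multigraph $G$, built in polynomial time.

The condition for a cut colouring holds at both $s$ and $t$ if and only if $st$ is dichromatic and both halves of the wire are monochromatic. Hence $G$ has a cut colouring if and only if we can give each wire a single colour, shared by its two ports, so that these colours extend to a cut colouring of every gadget. Think of the strands as taking the colours of the wires that they run along. By Lemma~\ref{le:gadgets}, $G$ has a cut colouring if and only if the strands can be coloured, with a constant colour between consecutive crossing points, so that
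\begin{itemize}
\item[(a)] a strand changes colour at each double point and keeps its colour at each triple point;
\item[(b)] the two strand ends joined by a cap have the same colour;
\item[(c)] the three strands at a triple point do not all have the same colour.
\end{itemize}

Where a strand lies on track $h$ and has colour $\gamma$, define its \emph{value} to be $\gamma+h$ modulo two. A strand moves by one track at a double point, and by zero or two tracks at a triple point. So (a) says precisely that each strand $\ell$ has a constant value $\tau(\ell)$. Caps join consecutive tracks, so (b) then says that $\tau(\bar x_i)\ne\tau(x_i)$ for every $i$, that is, that $\tau$ is a truth assignment. Given this, the strands entering the triple point of the clause $(\ell_1,\ell_2,\ell_3)$ have colours
\[
\tau(\ell_1)+1,\qquad \tau(\bar\ell_2)+2\equiv\tau(\ell_2)+1,\qquad \tau(\ell_3)+3\equiv\tau(\ell_3)+1 \pmod 2 .
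\]
So (c) says that no clause has three literals of equal value. Thus the colourings satisfying (a)--(c) correspond exactly to the solutions of the instance.
\end{proof}

\section{$k$-$L(2,1)$-labelling for fixed $k\ge4$}\label{sec:gadget}

Fix $k\ge4$. From now on a \emph{labelling} is an $L(2,1)$-labelling of span $k$. If $L$ is a labelling then so is $k-L$, and so is the restriction of $L$ to any subgraph.

The \emph{vertex gadget} $W$ consists of two vertices $v$ and $v'$ with $k-4$ common neighbours, together with three pendant vertices attached to $v$ and three attached to $v'$, see Fig.~\ref{fig:W}. We call $v$ the \emph{centre} and its three pendant neighbours the \emph{arms}. Given a labelling $L$, the \emph{gap} of a neighbour $x$ of $v$ is $|L(x)-L(v)|$. An arm is \emph{long} if its gap is $k$, \emph{medium} if its gap is $k-1$, and \emph{short} otherwise.

\begin{figure}[ht]
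\centering
\begin{tikzpicture}
\node[dot,label=above:$v$] (v) at (0,0) {};
\node[dot,label=above:$v'$] (vv) at (3,0) {};
\foreach \p in {-0.6,0,0.6}{
  \draw (v)--(-1.1,\p);   \node[port] at (-1.1,\p) {};
  \draw (v)--(1.5,\p)--(vv); \node[dot] at (1.5,\p) {};
  \draw (vv)--(4.1,\p);   \node[dot] at (4.1,\p) {};}
\end{tikzpicture}
\caption{The vertex gadget $W$ for $k=7$. The arms are white.}\label{fig:W}
\end{figure}

\begin{lemma}\label{le:vertex}
In every labelling of $W$, the centre has label $0$ or $k$, and there is one long, one medium and one short arm. Conversely, if the centre is given label $0$ or $k$ and the arms are given gaps $k$, $k-1$ and $2$, then this extends to a labelling of $W$.
\end{lemma}

\begin{proof}
Both $v$ and $v'$ have degree $k-1$. A label other than $0$ or $k$ leaves only $k-2$ labels for the neighbours, so $L(v),L(v')\in\{0,k\}$, and the neighbours of $v$ have gaps $2,\dots,k$, each exactly once. If $z$ is a common neighbour of $v$ and $v'$, then $\{L(v),L(v')\}=\{0,k\}$ by (L2), and so the gap of $z$ is at most $k-2$ by (L1). Hence the gaps $k$ and $k-1$ both occur on arms, and the third arm is short.

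For the converse we may assume that $L(v)=0$. Label $v'$ with $k$, the common neighbours with $3,\dots,k-2$, and the pendant neighbours of $v'$ with $0,1,2$.
\end{proof}

\section{Planar $k$-$L(2,1)$-labelling is NP-complete for $k\ge4$}\label{sec:main}

Given a planar cubic multigraph $G$, we construct a graph $K$. For each vertex $v$ of $G$, take a copy of $W$ with centre $v$, and assign its three arms to the three edge-ends at $v$. For each edge of $G$, join the two arms assigned to it, and call these arms \emph{partners}. An edge $uv$ of $G$ thus becomes a path $uxyv$ in which $x$ and $y$ are partners, and a loop becomes a triangle of the same form with $u=v$.

The graph $K$ is simple and has $(k+4)|V(G)|$ vertices. It is planar, because it arises from a subdivision of $G$ by adding planar graphs, each of which meets the rest in a single vertex.

\begin{lemma}\label{le:forward}
If $G$ has a cut colouring then $K$ has a labelling.
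\end{lemma}

\begin{proof}
Label each centre $0$ or $k$ according as its colour is $0$ or $1$. The monochromatic edges of $G$ form disjoint cycles covering all the vertices. Orient each of these cyclically. At each centre, give gap $k$ to the arm on the outgoing edge, gap $2$ to the arm on the incoming edge, and gap $k-1$ to the arm on the dichromatic edge. By Lemma~\ref{le:vertex} this extends to a labelling of every copy of $W$. It remains to check (L1) between partners and (L2) at the arms. Read in a suitable direction, the labels along each path $uxyv$ are
\[
(0,\,k,\,2,\,0),\qquad (k,\,0,\,k-2,\,k)\qquad\text{or}\qquad(0,\,k-1,\,1,\,k).
\]
So partners have labels differing by $k-2\ge2$, and the two neighbours of each arm have different labels.
\end{proof}

\begin{lemma}\label{le:backward}
If $K$ has a labelling then $G$ has a cut colouring.
\end{lemma}

\begin{proof}
Let $L$ be a labelling of $K$. By Lemma~\ref{le:vertex}, every centre has label $0$ or $k$. Colour the vertices of $G$ with $0$ and $1$ accordingly.

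Consider the path $uxyv$ that replaces an edge $uv$, and suppose that $x$ is long. By the symmetry $L\mapsto k-L$ we may assume that $L(u)=0$ and $L(x)=k$. Since $x$ and $v$ are both neighbours of $y$, we have $L(v)\ne k$, and so $L(v)=0$. Since $y$ is adjacent to $x$, we have $L(y)\le k-2$. Thus \emph{the partner of a long arm is short, and their edge is monochromatic}.

By Lemma~\ref{le:vertex}, $K$ has exactly $|V(G)|$ long arms and exactly $|V(G)|$ short arms. The partners of the long arms therefore account for all the short arms. It follows that every long or short arm lies on a monochromatic edge, and that the partner of a medium arm is medium. Two medium partners are adjacent, so their labels differ. As their gaps are equal, their centres have different labels, and their edge is dichromatic. Every centre has exactly one medium arm, so every vertex of $G$ is incident with exactly one dichromatic edge.
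\end{proof}

Problem~\ref{pro:main} is in NP, and $K$ can be built from $G$ in polynomial time. Theorem~\ref{th:pmc} and Lemmas~\ref{le:forward} and~\ref{le:backward} therefore give the theorem of Eggemann, Havet and Noble.

\begin{theorem}\label{th:main}
For every fixed $k\ge4$, Problem~\ref{pro:main} is NP-complete.
\end{theorem}

We remark that $K$ has maximum degree $k-1$ and is bipartite whenever $G$ is. Deciding whether a cubic bipartite planar graph has a cut colouring is NP-hard by~\cite[Theorem~1]{BCD}. Using that result in place of Theorem~\ref{th:pmc} shows that, for every $k\ge4$, Theorem~\ref{th:main} holds even for bipartite planar graphs of maximum degree $k-1$.

\end{document}
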